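\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} #2\par\noindent\ignorespaces}

\begin{document}
\title{Singular metrics of constant $Q$-curvature in every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a closed $n$-manifold whose GJMS operator of order $2m<n$ has a positive Green function. We construct complete conformal metrics of constant positive $Q$-curvature on the complement of any finite disjoint union of closed submanifolds with dimensions strictly between $0$ and $(n-2m)/2$. This extends to all $m$ the existence theorems of Mazzeo--Pacard ($m=1$) and Hyder--Sire ($m=2$). The building block is a fast-decaying singular solution of $(-\Delta)^mU=U^p$, which we obtain by continuation in the exponent. For $m\ge3$ the usual energy identity need not have a sign. We replace it by a count of sign changes, which also proves non-degeneracy for every exponent.
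\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{s1}

This paper concerns the problem
\begin{equation}\label{main}
\left\{\begin{array}{ll}
Pu=u^p,\quad u>0&\text{in }M\setminus\Sigma,\\
u(x)\to+\infty&\text{as }x\to\Sigma,
\end{array}\right.
\end{equation}
where $(M,g)$ is a closed Riemannian manifold of dimension $n>2m$, $m\ge1$ is an integer, and $\Sigma$ is a prescribed union of submanifolds. The operator $P$ is the sum of $(-\Delta_g)^m$ and terms of lower order with smooth real coefficients.

The main example is the conformally covariant operator $P_g$ of Graham, Jenne, Mason and Sparling \cite{gjms}. Its $Q$-curvature is given by $P_g1=\frac{n-2m}2Q_g$. If $P=P_g$ and $p=(n+2m)/(n-2m)$, then \eqref{main} says that $u^{4/(n-2m)}g$ has constant positive $Q$-curvature. The singular $Q$-curvature problem asks for which $\Sigma$ there is a complete metric of this kind.

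For $m=1$ this is the singular Yamabe problem. On the sphere, Schoen and Yau \cite{sy} proved that $\dim\Sigma\le(n-2)/2$ is necessary, and Schoen \cite{sch} constructed solutions with prescribed isolated singularities. Mazzeo and Pacard \cite{mp} showed that submanifolds of positive dimension within this bound can be prescribed arbitrarily; see also \cite{cd} for the largest dimension.

Dimension restrictions in other orders were found in \cite{chy,gms}, and the Mazzeo--Pacard construction has been extended in two directions. Ao, Chan, DelaTorre, Fontelos, Gonz\'alez and Wei \cite{acdfgw} treated fractional orders between $0$ and $2$. Hyder and Sire \cite{hs} treated $m=2$ and $0<\dim\Sigma<(n-4)/2$, under sign conditions on the scalar curvature and the $Q$-curvature of $g$. For $m\ge3$, the examples that we know have either a finite singular set \cite{awy} or one of special structure, such as a round subsphere \cite{apw}. As far as we know, the problem for a general submanifold has remained open in these orders, even on the round sphere.

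Near a component of codimension $N>2m$, the model for \eqref{main} is
\begin{equation}\label{model}
(-\Delta)^mU=U^p\quad\text{in }\R^N\setminus\{0\},
\qquad \frac N{N-2m}<p<\frac{N+2m}{N-2m}.
\end{equation}
It has a homogeneous solution $U_\infty=c_p|x|^{-a}$, where $a=2m/(p-1)$. This solution is invariant under scaling, so it cannot be made small away from the origin. Our first result provides a solution that can.

\begin{theorem}\label{thm1}
For all $m\ge1$, $N>2m$ and $p$ as in \eqref{model}, the equation has a positive, radial, decreasing solution with
\[
U(x)=\begin{cases}(c_p+o(1))|x|^{-a},&|x|\to0,\\ (1+o(1))|x|^{2m-N},&|x|\to\infty.\end{cases}
\]
\end{theorem}

We call these solutions cells; the precise definition is in Section~\ref{s3}. Proposition~\ref{nondeg} shows that every cell is non-degenerate. The gluing theorems therefore need only the following hypothesis on the background.

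\medskip\noindent\textbf{Assumption G.} The operator $P$ is invertible on $C^\infty(M)$, and its Green function is positive off the diagonal.

\begin{theorem}\label{thm2}
Let $P$ satisfy Assumption~G. Let $\Sigma$ be a finite disjoint union of smooth closed submanifolds $\Sigma_i$ of codimensions $N_i>2m$, and suppose that
\[
\frac{N_i}{N_i-2m}<p<\frac{N_i+2m}{N_i-2m}\qquad\text{for every }i.
\]
For each small $\tau>0$, problem \eqref{main} has a solution $u\in C^\infty(M\setminus\Sigma)\cap L^p(M)$ such that:
\begin{enumerate}
\item[\rm(i)] $Pu=u^p$ in the sense of distributions on $M$;
\item[\rm(ii)] $\operatorname{dist}(x,\Sigma_i)^{a}u(x)$ tends to a positive constant as $x\to\Sigma_i$;
\item[\rm(iii)] on each compact subset of $M\setminus\Sigma$, $u/\tau$ lies between positive constants independent of $\tau$.
\end{enumerate}
\end{theorem}

At the conformal exponent this gives the geometric result.

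\begin{theorem}\label{thm3}
Let $n>2m$, and suppose that the GJMS operator of order $2m$ of $(M^n,g)$ satisfies Assumption~G. Let $\Sigma$ be a finite disjoint union of smooth closed submanifolds with
\[
0<\dim\Sigma_i<\frac{n-2m}2 .
\]
Then $M\setminus\Sigma$ carries infinitely many complete metrics conformal to $g$ whose $Q$-curvature of order $2m$ equals $2/(n-2m)$.
\end{theorem}

\begin{corollary}\label{cor}
The conclusion of Theorem~\ref{thm3} holds, for every $m<n/2$, on the round sphere and on every closed Einstein manifold of positive scalar curvature.
\end{corollary}

The upper bound on the dimension is sharp for solutions of this type. Indeed, $\operatorname{dist}(x,\Sigma_i)^{-(n-2m)/2}$ belongs to $L^{(n+2m)/(n-2m)}$ exactly when $\dim\Sigma_i<(n-2m)/2$. We do not treat the borderline dimension, where a logarithmic correction is expected, or non-integer $m$. For $m=1$, Assumption~G is the positivity of the Yamabe invariant. Criteria for $m=2$ are given in \cite{hy}; see \cite{glw} for the difficulties that appear when $m=3$.

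Our plan comes from the work of Ao, Katayama and Wei \cite{akw} on boundary singularities of the second-order Lane--Emden equation. They construct a fast-decaying cell where the homogeneous solution is stable, and reach the remaining exponents by continuation in $p$. As in \cite{mp}, they then reduce the gluing to the injectivity of shifted normal operators at a complementary weight. Their compactness argument rests on a monotone energy, and outside a neighborhood of the stable range their non-degeneracy result is generic and concerns the unshifted operator.

Both points need a new argument here. The energy identity for radial solutions of \eqref{model} contains a quadratic form with symbol $\zeta\operatorname{Im}\Theta(-a+i\zeta)$, where $\Theta$ is the polynomial \eqref{Theta}. With $\beta=N-2m-a$,
\[
\arg\Theta(-a+i\zeta)=\sum_{j=0}^{m-1}\Bigl(\arctan\frac{\zeta}{\beta+2j}-\arctan\frac{\zeta}{a+2j}\Bigr).
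\]
For $\zeta>0$ and $m\le2$ this lies in $(0,\pi)$. For $m\ge3$ it exceeds $\pi$ when $\beta$ is fixed, $a$ is large and $\zeta=\sqrt a$, and the form is then indefinite. Moreover, the radial linearized equation has $2m$ indicial roots, so injectivity no longer follows from an inspection of the roots at the origin.

We use the discrete Lyapunov function of Elias \cite{elias} and of Mallet-Paret and Smith \cite{mps}. It counts sign changes in a vector of $2m$ derivatives and does not increase with $|x|$. Decay at infinity forces the count to be at least $m$, while the complementary weight at the origin forces it to be at most $m-2$. This proves non-degeneracy in the radial mode. For the difference of two rescalings of a cell the count is exactly $m$, so the cell traces a simple spiral in a plane. Compactness can then fail only through a periodic orbit. In the spirit of the Bendixson--Dulac criterion, we show that such an orbit would trap the cells of nearby exponents, which is impossible.

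Section~\ref{s2} develops the count, and Section~\ref{s3} constructs the stable cells. Non-degeneracy is proved in Section~\ref{s4} and is used in Section~\ref{s5} to prove Theorem~\ref{thm1}. Section~\ref{s6} contains the linear theory on $M$. Theorems~\ref{thm2} and~\ref{thm3} and Corollary~\ref{cor} are proved in Section~\ref{s7}.

\section{Sign changes of radial solutions}\label{s2}

\subsection{The cylindrical equation}
In Sections~\ref{s2}--\ref{s5}, $N$ and $p$ are as in \eqref{model}. Put
\[
a=\frac2{p-1}\,m,\qquad \beta=N-2m-a,\qquad z_0=m-\frac N2,\qquad \kappa=a+z_0 .
\]
The condition on $p$ means that $\beta>0$ and $\kappa>0$. With $r=|x|$, we have $(-\Delta)^mr^z=\Theta(z)r^{z-2m}$, where
\begin{equation}\label{Theta}
\Theta(z)=\prod_{j=0}^{m-1}(2j-z)(z+N-2-2j).
\end{equation}
This polynomial is even about $z_0$, so $\Theta(-a)=\Theta(-\beta)$. It is positive and strictly log-concave on $J=(2m-N,0)$. Write $t=\log r$, $D=d/dt$ and $v=r^aU$. For radial $U$, equation \eqref{model} becomes
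\begin{equation}\label{cyl}
\Theta(D-a)v=v^p .
\end{equation}
Its nonnegative constant solutions are $0$ and $c_p=\Theta(-a)^{1/(p-1)}$. Since $\Theta(D-a)$ is an even polynomial in $D-\kappa$, it is formally symmetric for the measure $e^{-2\kappa t}dt$.

Let $K$ be the convolution of the $m$ functions
\[
(N-2)^{-1}\min\{e^{2jt},e^{(2j+2-N)t}\},\qquad 0\le j<m .
\]
Then $\int K(t)e^{-zt}dt=1/\Theta(z)$ for $\re z\in J$. The kernel $K$ is positive and nonincreasing, and $|K'|\le CK$. As $t\to+\infty$, the function $e^{(N-2m)t}K(t)$ increases to a positive limit, and its derivative is bounded and tends to zero. The bounded solutions of \eqref{cyl} on $\R$ are exactly those of
\begin{equation}\label{conv}
v=K_a*v^p,\qquad K_a(t)=e^{at}K(t).
\end{equation}

\subsection{A discrete Lyapunov function}
A \emph{cyclic system} is a real linear system
\begin{equation}\label{cyc}
x_i'=b_i(t)x_i+d_i(t)x_{i+1},\quad 1\le i\le2m,\qquad x_{2m+1}:=(-1)^mx_1,
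\end{equation}
with continuous coefficients and $d_i>0$. If $x\in\R^{2m}$ has no zero entry, let $S(x)$ be the number of sign changes in $x_1,\dots,x_{2m+1}$. Thus $S(x)\equiv m\pmod2$. For general $x\ne0$, let $S^-(x)$ and $S^+(x)$ be the least and the greatest value of $S$ obtained by assigning signs to the zero entries. Then $S^-$ is lower semicontinuous and $S^+$ is upper semicontinuous. If two consecutive entries vanish, then $S^-<S^+$.

The next two lemmas are known \cite{elias,mps}. We include the short proofs.

\begin{lemma}\label{mono}
For a nonzero solution of \eqref{cyc}, the times at which an entry vanishes are isolated. Just before any time $t_0$ one has $S=S^+(x(t_0))$, and just after it $S=S^-(x(t_0))$. In particular, $S(x(t))$ is nonincreasing.
\end{lemma}
\begin{proof}
Extend the indices by $x_{i+2m}=(-1)^mx_i$. Suppose that $x_j(t_0)\ne0$ and $x_{j-1}(t_0)=\dots=x_{j-k}(t_0)=0$. Successive integration gives
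\[
x_{j-i}(t)=(C_i+o(1))\,x_j(t_0)(t-t_0)^i,\qquad C_i>0,\quad 1\le i\le k .
\]
So the entries of this block alternate in sign before $t_0$, and have the sign of $x_j$ after $t_0$.
\end{proof}

A nonzero solution on $\R$ has \emph{level} $L$ if $S(x(t))=L$ wherever $S$ is defined. Then $S^-=S^+=L$ at all times, so $x_1$ and $x_2$ never vanish together. Levels pass to limits: if cyclic systems converge locally uniformly to a cyclic system, then every nonzero limit of solutions of level $L$ has level $L$.

\begin{lemma}\label{floq}
Let \eqref{cyc} be $T$-periodic, with multipliers $|\mu_1|\ge\dots\ge|\mu_{2m}|$. Let $F_\varrho$ be the real spectral subspace of the multipliers of modulus $\varrho$. All nonzero solutions in $F_\varrho$ have a common level. It is at most $m-2$ if $\varrho>|\mu_m|$, and at least $m+2$ if $\varrho<|\mu_{m+1}|$. The solutions of level $m$, together with zero, form the plane $F_{|\mu_m|}+F_{|\mu_{m+1}|}$.
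\end{lemma}
\begin{proof}
On $F_\varrho$ the period map is $\varrho R(I+\mathcal N)$, where $R$ is semisimple with unimodular eigenvalues and $\mathcal N$ is nilpotent and commutes with $R$. Take $0\ne x\in F_\varrho$, and let $y=\mathcal N^kx$ be the last nonzero term of $x,\mathcal Nx,\dots$. There are sequences of integers $j\to+\infty$ and $j\to-\infty$ along which $R^j\to I$. Along both, the direction of $x(t+jT)$ tends to that of $\pm y(t)$. Choose $t$ such that $y(t)$ has no zero entry. Then Lemma~\ref{mono} shows that $x$ has a level. By semicontinuity, this level is locally constant on $F_\varrho\setminus\{0\}$. It is also even in $x$, so it is a constant $L(\varrho)$.

For a general nonzero solution, $S$ equals $L(\varrho_{\max})$ near $+\infty$ and $L(\varrho_{\min})$ near $-\infty$, where $\varrho_{\max}$ and $\varrho_{\min}$ are the extreme moduli present in it. Thus $L$ is nonincreasing in $\varrho$. Also, the solutions of a given level are the nonzero elements of the sum of the $F_\varrho$ with that level. On this sum $(x_1,x_2)(0)$ is injective, so its dimension is at most $2$. For the levels $0$ and $2m$ no entry can vanish, so the dimension is at most $1$. These bounds add up to $m-1$ over the levels below $m$, and to $m-1$ over those above $m$. Since the total dimension is $2m$, all of them are equalities.
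\end{proof}

\subsection{The count at the two ends}
For $E\ge0$, let $A=-\Delta+E$ act on radial functions in $\R^N$. Consider
\begin{equation}\label{lin}
A^m\varphi=V\varphi,\qquad V>0\text{ continuous on }(0,\infty).
\end{equation}
Let $\psi$ be the regular radial solution of $A\psi=0$ with $\psi(0)=1$, and put $q=r\psi'/\psi$. Then $q\to0$ as $r\to0$, and $-r^2A=(D+N-2+q)(D-q)$. Hence
\[
x_{2j+1}=r^{2j}(-A)^j\varphi,\qquad x_{2j+2}=(D-2j-q)x_{2j+1},\qquad0\le j<m,
\]
solve a cyclic system in $t$, with
\[
b_{2j+1}=2j+q,\quad b_{2j+2}=2j+2-N-q,\quad d_1=\dots=d_{2m-1}=1,\quad d_{2m}=r^{2m}V .
\]
The count and the level of $\varphi$ are those of this vector. We use the same words for a solution of $\Theta(D-a)y=Wy$ with $W>0$, by taking $E=0$ and $\varphi=r^{-a}y$. If $y$ has a level, then $y$ and $y'$ never vanish together.

Put $W_p=p\,\Theta(-a)$. If $E=0$ and $r^{2m}V\equiv W_p$, the system has constant coefficients, and its eigenvalues are the roots of
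\begin{equation}\label{roots}
\Theta(z)=W_p .
\end{equation}
Let $z_\pm$ be the two roots of level $m$ given by Lemma~\ref{floq}, with $\re z_-\le\re z_+$. A real root $z$ has level $\#\{i:b_i>z\}$, and this equals $m$ exactly when $z\in J$. So if $W_p\le\Theta(z_0)$, the $z_\pm$ are the two roots in $J$. If $W_p>\Theta(z_0)$, they are non-real and conjugate. By the symmetry of the roots, $\re z_-+\re z_+=2z_0$. Since $W_p>\Theta(-a)$, in both cases
\begin{equation}\label{zpm}
-a<\re z_-\le z_0\le\re z_+<-\beta .
\end{equation}

\begin{lemma}\label{ends}
Let $\varphi\ne0$ solve \eqref{lin}. Suppose that $r^{2m}V\to W_p$ as $t\to-\infty$, or that $E=0$ and $r^{2m}V\to W_p$ as $t\to+\infty$. At that end, $t^{-1}\log|x(t)|$ tends to the real part $\lambda$ of a root of \eqref{roots}, and eventually
\[
S\le m-2\ \text{ if }\lambda>\re z_+,\qquad S\ge m+2\ \text{ if }\lambda<\re z_-,\qquad S=m\ \text{ otherwise}.
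\]
If $S=m$ there and the $z_\pm$ are non-real, then $\varphi$ changes sign infinitely often.
\end{lemma}
\begin{proof}
We use Perron's theorem \cite[Chapter X, \S11]{hartman}. It states that if the matrix of a linear system converges, then for every nonzero solution $t^{-1}\log|x|$ tends to the real part $\lambda$ of an eigenvalue of the limit, and $x/|x|$ approaches the spectral subspace of the eigenvalues with real part $\lambda$. By Lemma~\ref{floq} and semicontinuity, $S$ is constant near the unit sphere of that subspace, with the stated value. In the last case, normalized translates of $\varphi$ subconverge to a nonzero real combination of $e^{z_\pm t}$, which oscillates.
\end{proof}

\begin{lemma}\label{decay}
Let $\varphi\ne0$ solve \eqref{lin}. Suppose that, as $r\to\infty$, $r^{2m}V$ is bounded, and tends to zero if $E=0$. Suppose also that $A^j\varphi=O(r^{s-2j})$ as $r\to\infty$, for $0\le j<m$ and some $s\in J$. Then $S\ge m$ at all times.
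\end{lemma}
\begin{proof}
After increasing $s$ slightly, we have $A^j\varphi=o(r^{s-2j})$. For $0\le j<m$,
\[
Ar^{s-2j}=(\sigma_j+Er^2)r^{s-2j-2},\qquad \sigma_j>0 .
\]
Fix $r_1$ so large that $\sup_{r\ge r_1}r^{2m}V\le\frac12\prod_j(\sigma_j+Er_1^2)$. For $R>r_1$, consider on $(r_1,R)$ the problem
\[
Ay_j=y_{j+1},\quad y_m=Vy_0,\qquad y_j(r_1)=A^j\varphi(r_1),\quad y_j(R)=0\qquad(0\le j<m).
\]
By the maximum principle with the barriers $r^{s-2j}$, the map from $y_0$ through $y_m,\dots,y_1$ back to $y_0$ is a contraction for the norm $\sup r^{-s}|y_0|$. So there is a unique solution, and the same barriers give
\[
\max_j\sup_{(r_1,R)}r^{2j-s}|y_j-A^j\varphi|\le C\max_jR^{2j-s}|A^j\varphi(R)|\longrightarrow0 .
\]
Thus the vector $x^R$ of $y_0$ converges locally to $x$. Its $m$ odd entries vanish at $R$, so $S^+(x^R)\ge m$ there. By Lemma~\ref{mono}, $S(x^R)\ge m$ on $(r_1,R)$. Letting $R\to\infty$ proves the claim for $r>r_1$, and monotonicity extends it to all $r$.
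\end{proof}

\section{Cells in the stable regime}\label{s3}

\subsection{Uniform bounds and far-field asymptotics}

\begin{lemma}\label{bounds}
Let $v$ be a positive bounded solution of \eqref{conv}.
\begin{enumerate}
\item[\rm(i)] One has $v\le C$ and $|v^{(j)}|\le C_jv$, with constants locally uniform in $p$. The function $U=r^{-a}v$ satisfies $U'<0$.
\item[\rm(ii)] If $v(+\infty)=0$, then $e^{\beta t}v$ has a positive limit and $v'/v\to-\beta$ as $t\to+\infty$.
\item[\rm(iii)] The function $v$ cannot tend to zero at both ends.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The derivative bounds follow by induction from $v^{(j+1)}=K_a'*(v^p)^{(j)}$ and $|K_a'|\le CK_a$. The bound on $v'/v$ and \eqref{conv} give $v(t)\ge cv(t)^p$, so $v\le C$. Finally, $U$ is the convolution in $t$ of $K$ with a positive function, and $K'\le0$, $K'\not\equiv0$.

(ii) Let $0<\lambda<\beta$ and $\Phi=e^{-\lambda t}+\epsilon$. Then $K_a*\Phi\le C\Phi$. Split the convolution in \eqref{conv} at a time after which $Cv^{p-1}\le\frac12$. This gives $\sup v/\Phi\le C'+\frac12\sup v/\Phi$, with $C'$ independent of $\epsilon$. Hence $v=O(e^{-\lambda t})$ for every $\lambda<\beta$, and $e^{\beta t}v^p$ is integrable. Both limits now follow from \eqref{conv} by dominated convergence.

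(iii) Suppose that also $v(-\infty)=0$. The same argument gives $v=O(e^{\lambda t})$ for every $\lambda<a$. Since $\kappa<a$, we may integrate by parts and use the symmetry of $\Theta(D-a)$:
\[
0=\int\bigl(v\,\Theta(D-a)v'-v'\,\Theta(D-a)v\bigr)e^{-2\kappa t}dt
=\frac{2\kappa(p-1)}{p+1}\int v^{p+1}e^{-2\kappa t}dt .
\]
This is impossible because $\kappa>0$.
\end{proof}

\begin{definition}\label{cell}
A cell for the exponent $p$ is a positive solution $v$ of \eqref{conv} such that $v(+\infty)=0$ and
\[
v(t)-c_p=O(e^{\lambda t})\quad\text{as }t\to-\infty,\qquad\text{for every }\lambda<a+\re z_- .
\]
We also call $U=r^{-a}v$ a cell.
\end{definition}

By \eqref{zpm} and Lemma~\ref{bounds}, a suitable dilation of a cell has all the properties in Theorem~\ref{thm1}. The rate in the definition is needed for the next lemma.

\begin{lemma}\label{level}
If $v$ is a cell, then the functions
\begin{equation}\label{L}
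v(\cdot+s)-v\quad(s\ne0),\qquad v-c_p,\qquad v'
\end{equation}
all have level $m$.
\end{lemma}
\begin{proof}
The difference $y=v(\cdot+s)-v$ is nonzero and solves $\Theta(D-a)y=Wy$, where $W>0$, $W(-\infty)=W_p$ and $W(+\infty)=0$. By the equation, its derivatives of order at most $2m$ decay at $-\infty$ at the rates in Definition~\ref{cell}. So Lemma~\ref{ends} gives $S\le m$ near $-\infty$, and hence everywhere. Lemma~\ref{decay}, with exponent $-a$, gives $S\ge m$. The other two functions are limits of multiples of $y$, as $s\to-\infty$ and as $s\to0$.
\end{proof}

\subsection{Construction in the stable range}
As a function of $a$,
\begin{equation}\label{Wp}
W_p=\prod_{j=0}^{m-1}(a+2j+2)(N-2-2j-a)
\end{equation}
is strictly log-concave. It exceeds $\Theta(z_0)$ at $\kappa=0$ and vanishes at $\beta=0$. Thus there is a unique $p^*$ in the interval \eqref{model} such that $W_p<\Theta(z_0)$ for $p<p^*$ and $W_p>\Theta(z_0)$ for $p>p^*$. The first inequality expresses the strict stability of $U_\infty$.

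\begin{proposition}\label{stable}
For every $p<p^*$ in the interval \eqref{model} there is a nonincreasing cell $v$.
\end{proposition}
\begin{proof}
We use the barriers of Diekmann \cite{diek}. The equation for $y=c_p-v$ is $y=K_a*f(y)$, with $f(y)=c_p^p-(c_p-y)^p$. On $[0,c_p]$, $f$ is increasing and
\[
W_py-Cy^2\le f(y)\le W_py .
\]
Let $\lambda=a+z_-$ and $\lambda<\lambda'<\min\{2\lambda,a+z_+\}$. Then $W_pK_a*e^{\lambda t}=e^{\lambda t}$ and $W_pK_a*e^{\lambda't}=\vartheta e^{\lambda't}$ with $\vartheta<1$. Set
\[
\overline y=\min\{c_p,e^{\lambda t}\},\qquad \underline y=\max\{0,e^{\lambda t}-Be^{\lambda't}\}.
\]
The first function is a supersolution. For large $B$ we have $\underline y\le\overline y$ and $\underline y^2\le e^{\lambda't}$, and therefore
\[
K_a*f(\underline y)\ge e^{\lambda t}-(B\vartheta+C)e^{\lambda't}\ge e^{\lambda t}-Be^{\lambda't}.
\]
So $\underline y$ is a subsolution. Iteration from $\overline y$ converges to a nondecreasing solution between the two barriers. Its limit at $+\infty$ is a nonzero constant solution, hence equals $c_p$. Finally, $v=c_p-y$ is positive because $K>0$.
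\end{proof}

\section{Non-degeneracy of the cells}\label{s4}

Let $U$ be a cell. For $0<\ve<\infty$, put
\[
U_\ve(r)=\ve^{-a}U(r/\ve),\qquad V_\ve=pU_\ve^{p-1},
\]
and let $V_\infty=pU_\infty^{p-1}=W_pr^{-2m}$. On spherical harmonics of degree $\ell$, the operator $-\Delta+E$ acts as
\[
A_{\ell,E}=-\partial_r^2-\frac{N-1}r\partial_r+\frac{\ell(\ell+N-2)}{r^2}+E .
\]
Its Green kernel on $(0,\infty)$ is a product of modified Bessel functions, or of powers if $E=0$. This kernel is positive, continuous, and symmetric for $r^{N-1}dr$. By the maximum principle it decreases in $\ell$ and in $E$. Let $G_{\ell,E}$ be the $m$-th power of the Green operator. Then $G_{\ell,0}\,r^{-2m}$ is convolution in $t$ with a positive kernel $K_\ell$, whose Laplace transform is $1/\Theta_\ell$, where
\[
\Theta_\ell(z)=\prod_{j=0}^{m-1}(2j+\ell-z)(z+N+\ell-2-2j).
\]
Let $X_s=L^2((0,\infty),r^{-2s}dr/r)$. Young's inequality gives
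\begin{equation}\label{young}
\|G_{\ell,E}\|_{X_{s-2m}\to X_s}\le1/\Theta_\ell(s),\qquad s\in J .
\end{equation}
We call $\delta$ \emph{admissible} if $-a<\delta<\re z_-$ and $\delta$ is not the real part of a root of \eqref{roots}.

\begin{proposition}\label{nondeg}
Let $\delta$ be admissible. Then $I-V_\ve G_{\ell,E}$ has a right inverse on $X_{\delta-2m}$, bounded uniformly in $\ell\ge0$, $E\ge0$ and $\ve>0$.
\end{proposition}
\begin{proof}
The dual of $X_{\delta-2m}$ for the measure $r^{N-1}dr$ is $X_{\delta_*}$, where $\delta_*=2m-N-\delta$. By symmetry, $\re z_+<\delta_*<-\beta$, and $\delta_*$ is not the real part of a root. It suffices to prove the uniform estimate
\begin{equation}\label{lower}
\|\varphi\|_{X_{\delta_*}}\le C\|\varphi-T\varphi\|_{X_{\delta_*}},\qquad T=G_{\ell,E}V_\ve .
\end{equation}
For large $\ell$ it follows from \eqref{young}, so we fix $\ell$. We also allow $\ve=\infty$ when $E>0$.

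\step1{Exclude a kernel for $\ell=0$.}
For any $\ell$, a solution of $\varphi=T\varphi$ in $X_{\delta_*}$ satisfies $|\varphi|\le Cr^{\delta_*}$ by the Cauchy--Schwarz inequality. Consequently $|A_{\ell,E}^j\varphi|\le Cr^{\delta_*-2j}$ for $j\le m$. Suppose that $\ell=0$ and $\varphi\ne0$. Then $\varphi$ solves \eqref{lin}, and interpolation gives $|x|=O(r^{\delta_*})$ as $r\to0$. Since $\delta_*>\re z_+$, Lemma~\ref{ends} gives $S\le m-2$ near $r=0$. Lemma~\ref{decay} gives $S\ge m$, a contradiction.

\step2{Exclude a kernel for $\ell\ge1$.}
As in \cite{mp}, we compare with the translation mode $Z=-U_\ve'>0$. It solves $A_{1,0}^mZ=V_\ve Z$. It is $O(r^{-a-1})$ on $(0,\infty)$ and comparable to $r^{-a-1}$ near zero. The function $Z-G_{1,0}(V_\ve Z)$ is a combination of powers $r^z$ with $\Theta_1(z)=0$, and is $O(r^{-a-1})$ at both ends. Hence it vanishes.

If $\varphi=T\varphi$, then $|\varphi|\le G_{1,0}(V_\ve|\varphi|)$. For $\epsilon>0$, the function $h=(|\varphi|-\epsilon Z)_+$ vanishes near zero and satisfies $h\le G_{1,0}(V_\ve h)$. By symmetry,
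\[
\int V_\ve Z\,G_{1,0}(V_\ve h)\,r^{N-1}dr=\int V_\ve Zh\,r^{N-1}dr ,
\]
and the right side is finite because $\delta_*<-\beta$. Thus $h=G_{1,0}(V_\ve h)$. If $h\not\equiv0$, this function is positive everywhere, which is false. So $|\varphi|\le\epsilon Z$ for all $\epsilon$, and $\varphi=0$.

\step3{Prove that the range is closed.}
After conjugation by $r^{\delta_*}$, the operator $T$ acts on $L^2(\R,dt)$ with kernel $H_E(t,s)W_\ve(s)$. Here $W_\ve=r^{2m}V_\ve$ and
\[
0\le H_E(t,s)\le H_0(t,s)=k(t-s),\qquad k(t)=e^{-\delta_*t}K_\ell(t),
\]
and $k$ decays exponentially. The kernel $H_E$ tends to $H_0$ as $E\to0$ and to zero as $E\to\infty$, locally uniformly by Dini's theorem. By scaling, $H_E(t+\sigma,s+\sigma)=H_{Ee^{2\sigma}}(t,s)$. So, for bounded $|t-s|$, the kernel of $T$ approaches $W_pk(t-s)$ as $s\to-\infty$ and zero as $s\to+\infty$. The part with $|t-s|$ large has small norm, and the part with $s$ bounded is Hilbert--Schmidt. Therefore $T-B\chi_-$ is compact, where $B$ is convolution with $W_pk$ and $\chi_-$ is multiplication by the indicator of $(-\infty,0)$.

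The symbol of $I-B$ is $1-W_p/\Theta_\ell(\delta_*+i\zeta)$. For $\ell=0$ it has no zero by the choice of $\delta$. For $\ell\ge1$ it has none because, by \eqref{Wp} and the symmetry of $\Theta_1$ about $z_0$,
\[
|\Theta_\ell(\delta_*+i\zeta)|\ge\Theta_1(\delta_*)>\Theta_1(-a-1)=W_p .
\]
Write $(I-B)^{-1}=I+B'$. Then
\[
(I+B'\chi_-)(I-B\chi_-)=I+B'(1-\chi_-)B\chi_- ,
\]
and the last term is compact. So $I-T$ has closed range. Together with Steps 1 and 2, this proves \eqref{lower} for each fixed $(E,\ve)$.

\step4{Obtain a uniform constant.}
Let $\gamma(E,\ve)>0$ be the reciprocal of the best constant in \eqref{lower}. By scaling, it depends only on $E\ve^2$. The map $\ve\mapsto G_{\ell,1}V_\ve$ is norm continuous on $(0,\infty]$. At finite $\ve$ this follows from the uniform continuity of $W_1$. As $\ve\to\infty$, it follows because $W_\ve\to W_p$ uniformly on $s\le s_1$, while the part of the operator with $s>s_1$ is small for large $s_1$. Similarly, $G_{\ell,E}V_1\to G_{\ell,0}V_1$ in norm as $E\to0$: use the convergence of $H_E$ on $s\le s_1$ and the smallness of $W_1$ on $s>s_1$. Hence $\gamma$ is a positive continuous function of $E\ve^2\in[0,\infty]$, and has a positive minimum.
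\end{proof}

\section{Continuation of the cells}\label{s5}

\subsection{Local continuation}

\begin{proposition}\label{open}
The set of exponents that admit a cell is open.
\end{proposition}
\begin{proof}
Let $v$ be a cell for $p_1$. Choose $\lambda>0$ with $\lambda-a<\re z_-$, such that no root of \eqref{roots} has real part in $[\lambda-a,\re z_-)$. By the separation of the roots in Lemma~\ref{floq}, this remains true for $p$ near $p_1$. On the Banach space $\mathcal B=L^2(e^{-2\lambda t}dt)\cap C_0(\R)$ consider
\[
\mathcal F(p,y)=v_p+y-K_a*(v_p+y)_+^p,\qquad v_p=(c_p/c_{p_1})\,v .
\]
Since $c_p$ solves \eqref{conv}, the map $\mathcal F$ takes values in $\mathcal B$. It is continuous, and its derivative in $y$ is continuous in operator norm. At $(p_1,0)$ this derivative is $y\mapsto y-K_a*(Wy)$, with $W=p_1v^{p_1-1}$.

We show that the derivative is onto. Put $\delta=\lambda-a$ and $G=G_{0,0}$. Given $F\in X_\delta$, Proposition~\ref{nondeg} provides $h$ with $h-V_1Gh=V_1F$. Then $\varphi=F+Gh$ solves $\varphi-GV_1\varphi=F$. So for $f\in\mathcal B$ there is a solution $y\in L^2(e^{-2\lambda t}dt)$ of $y-K_a*(Wy)=f$. The function $y_1=y-f$ is continuous and $O(e^{\lambda t})$, and
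\[
y_1=K_a*(Wf)+K_a*(Wy_1).
\]
Since $W$ decays exponentially at $+\infty$, finitely many iterations of this identity give $y_1\in C_0(\R)$. Thus $y\in\mathcal B$.

The kernel of the derivative consists of solutions of an ordinary differential equation, so it has finite dimension. The implicit function theorem gives a zero $(p,y)$ of $\mathcal F$ for every $p$ near $p_1$. The function $\tilde v=v_p+y$ is positive because $K>0$, and $\tilde v(+\infty)=0$. By \eqref{conv} and the Cauchy--Schwarz inequality, $\tilde v-c_p=O(e^{\lambda t})$. Lemma~\ref{ends} and the choice of $\lambda$ improve this to the rates in Definition~\ref{cell}.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{closed}
Let $v_i$ be cells for exponents $p_i\to p$, where $p$ lies in the interval \eqref{model}. If all $v_i$ are monotone, or if $p>p^*$, then $p$ admits a cell.
\end{proposition}
\begin{proof}
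\step1{Pass to the limit.}
Fix $0<h<c_p$. Translate $v_i$ so that $v_i(0)=h$ and $v_i\le h$ on $[0,\infty)$. By Lemma~\ref{bounds}, a subsequence converges locally smoothly to a positive bounded solution $v$ of \eqref{conv}. Its upper limit $L$ at $+\infty$ satisfies $L\le h$ and $L\le L^p/\Theta(-a)$, so $L=0$. Since levels pass to limits, the functions \eqref{L} have level $m$.

It suffices to show that $v(-\infty)=c_p$, because Lemma~\ref{ends}, applied to $v-c_p$, then gives the required rate. If $v$ is monotone near $-\infty$, its limit is a constant solution, and is nonzero by Lemma~\ref{bounds}(iii). We may therefore assume that $p>p^*$ and that $v$ has infinitely many critical points.

\step2{Show that the solution traces a spiral.}
Since $v'$ has level $m$, the critical points are non-degenerate. By Lemma~\ref{bounds}(ii) there is a last one. List them as $t_1>s_1>t_2>s_2>\cdots$, with maxima $M_k=v(t_k)$ and minima $m_k=v(s_k)$.

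The curve $t\mapsto(v,v')$ is injective, because differences of translates have level $m$. Its arcs between critical points are graphs over the $v$-axis, lying alternately below and above it. The arc $t>t_1$ joins $(M_1,0)$ to the origin. As distinct arcs do not cross,
\[
0<m_1<m_2<\dots<M_2<M_1 .
\]
Let $m_\infty\le M_\infty$ be the two limits. If they are equal, then $v(-\infty)=c_p$ and we are done. Suppose from now on that $m_\infty<M_\infty$.

\step3{Produce a periodic limit.}
The distances between consecutive critical points are bounded. Otherwise, center long monotone arcs at the time when they take a fixed value in $(m_\infty,M_\infty)\setminus\{c_p\}$. The limit is a nonconstant solution $\tilde v\ge m_\infty$ that is monotone on a half-line, and so tends to $c_p$ there. But $\tilde v-c_p$ has level $m$, and must oscillate by Lemma~\ref{ends}.

Any two limits of $v(t_k+\cdot)$ have value $M_\infty$ and derivative zero at $t=0$. Their difference is zero or has level $m$, so it is zero. Hence $v(t_k+\cdot)$ converges to a solution $\Gamma$, which takes the value $m_\infty$ and is thus nonconstant. Since $\Gamma'$ has level $m$, its zeros are simple. So consecutive maxima of any approximating sequence converge to consecutive maxima of $\Gamma$. It follows that $t_k-t_{k+1}$ has a limit $T>0$, and that $\Gamma$ is $T$-periodic. Evaluating \eqref{conv} at a maximum of $\Gamma$ gives $M_\infty>c_p$.

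\step4{Compute the transverse multiplier.}
Consider the periodic equation
\begin{equation}\label{per}
\Theta(D-a)Y=p\Gamma^{p-1}Y .
\end{equation}
The substitution $Y=e^{\kappa t}\tilde Y$ makes it formally self-adjoint. Its multipliers are therefore invariant under $\mu\mapsto e^{2\kappa T}/\mu$, and $|\mu_m\mu_{m+1}|=e^{2\kappa T}$.

Let $Y$ be a solution of level $m$ with $Y(0)=1$. Since $\Gamma'(0)=0$, the functions $Y$ and $\Gamma'$ span the plane of Lemma~\ref{floq}. The period map fixes $\Gamma'$, so $Y(\cdot+T)=\pm e^{2\kappa T}Y+\mathrm{const}\cdot\Gamma'$. At $t=-T$ this gives
\begin{equation}\label{mult}
|Y(-T)|=e^{-2\kappa T}<1 .
\end{equation}

\step5{Show that the periodic orbit would trap the cells.}
For large $i$ we have $p_i>p^*$, so $v_i$ oscillates about $c_{p_i}$ by Lemmas~\ref{ends} and~\ref{level}. Step 2 applies to $v_i$. Its maxima $M^i_k$, attained at times $t^i_k$, decrease to $c_{p_i}$. Put $g^i_k=M^i_k-M^i_{k+1}>0$. By a diagonal argument, along a subsequence there are $k_i$ with $v_i(t^i_{k_i}+\cdot)\to\Gamma$. Then $g^i_{k_i}\to0$.

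Fix $\vartheta\in(e^{-2\kappa T},1)$. Let $j=j_i$ be the first index $j\ge k_i$ with
\[
g^i_{j+1}>\vartheta g^i_j .
\]
It exists for large $i$. Otherwise $M^i_{k_i}-c_{p_i}\le g^i_{k_i}/(1-\vartheta)\to0$, contrary to $M_\infty>c_p$. The same geometric sum shows that $M^i_j\to M_\infty$. By the uniqueness argument of Step 3, $v_i(t^i_j+\cdot)\to\Gamma$. Hence $T_i=t^i_j-t^i_{j+1}$ and $t^i_{j+1}-t^i_{j+2}$ both tend to $T$.

Now set
\[
Y_i(t)=\frac{v_i(t^i_j+t)-v_i(t^i_{j+1}+t)}{g^i_j}.
\]
Then $Y_i$ has level $m$, $Y_i(0)=1$ and $Y_i'(0)=0$. It solves a linear equation whose coefficients converge to those of \eqref{per}. The Cauchy data of $Y_i$ are bounded: otherwise a normalized limit would have level $m$ and a double zero. So a subsequence converges to a solution $Y$ of \eqref{per} of level $m$ with $Y(0)=1$.

The time $t^i_{j+1}-T_i$ is within $o(1)$ of $t^i_{j+2}$, so the value of $v_i$ there is at most $M^i_{j+2}$. Therefore
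\[
Y_i(-T_i)\ge\frac{M^i_{j+1}-M^i_{j+2}}{g^i_j}>\vartheta .
\]
Thus $Y(-T)\ge\vartheta>e^{-2\kappa T}$, which contradicts \eqref{mult}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm1}}
Proposition~\ref{stable} gives monotone cells for $p<p^*$, and Proposition~\ref{closed} then gives a cell for $p^*$. The set of exponents that admit a cell is open by Proposition~\ref{open}. It contains all its limit points above $p^*$ in the interval \eqref{model}, by Proposition~\ref{closed}. Hence it is the whole interval. Lemma~\ref{bounds} and a dilation finish the proof. \qed

\section{Geometry and uniform linear estimates}\label{s6}

We now work under the hypotheses of Theorem~\ref{thm2}, and fix a cell for each codimension $N_i$. Near $\Sigma_i$, the symbols $N$, $\beta$ and $U$ refer to that component. For small $\tau>0$, the scale $\ve$ near $\Sigma_i$ is defined by $\ve^\beta=\tau$. Constants are independent of $\tau$.

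\subsection{The model near the singular set}
Let $r=\operatorname{dist}(\cdot,\Sigma)$. The normal exponential map identifies a tube $\{r<r_0\}$ with a disc bundle. On the normal bundle, the Laplacian of the connection metric is
\[
\Delta_0=\partial_r^2+\frac{N-1}r\partial_r+\frac1{r^2}\Delta_{\rm v}+\Delta_{\rm h},
\]
where $\Delta_{\rm v}$ and $\Delta_{\rm h}$ are the vertical and horizontal Laplacians of the unit normal bundle $\mathcal S$. The fibers of $\mathcal S$ are totally geodesic, so these two operators commute \cite{bb}. Their sum is the Laplacian of $\mathcal S$. Hence $L^2(\mathcal S)$ has an orthonormal basis $(e_\alpha)$, orthogonal in every Sobolev space $H^\nu(\mathcal S)$, with
\[
-\Delta_0\bigl(f(r)e_\alpha\bigr)=(A_{\ell,E}f)\,e_\alpha,\qquad \ell=\ell_\alpha,\quad E=E_\alpha\ge0 .
\]
Put $P_0=(-\Delta_0)^m$. The connection metric agrees with $g$ along $\Sigma$. Thus $P-P_0$ has smooth coefficients, and its symbol of order $2m$ vanishes on $\Sigma$. Fix a cutoff $\chi(r)\ge0$, equal to one for $r\le r_0/4$ and to zero for $r\ge r_0/2$.

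\subsection{Weighted spaces}
Give $M\setminus\Sigma$ a metric that equals $dt^2+g_{\mathcal S}$ near $\Sigma$, where $t=\log r$. Fix an integer $\nu>n/2$. Let $H$ be the Sobolev space $H^\nu$ of this metric, and let $\mathcal A$ be its uniformly local version. Then $\mathcal A$ is a Banach algebra that acts on $H$ by multiplication, and $H\subset\mathcal A\subset L^\infty$. Bounds written with $\lesssim$ for explicit functions hold for all their derivatives in this metric as well.

Let $\rho$ and $\varpi$ be smooth positive functions on $M\setminus\Sigma$, equal to $r$ and $r^\beta$ in the tube. Set
\[
\xi=\varpi/\tau,\qquad w_\theta=\rho^{-a}\xi^\theta,\qquad \overline U=\frac{\rho^{-a}}{1+\xi}.
\]
In the tube $\xi=(r/\ve)^\beta$. By Lemma~\ref{bounds},
\begin{equation}\label{Ubar}
U_\ve/\overline U\lesssim1,\qquad \overline U/U_\ve\lesssim1,\qquad \rho^{2m}\overline U^{p-1}=(1+\xi)^{1-p}.
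\end{equation}
Define spaces $\mathcal Y_\theta$ and $\mathcal D_\theta$ by the norms
\[
\|f\|_{\mathcal Y_\theta}=\|\rho^{2m}f/w_\theta\|_H,\qquad
\|u\|_{\mathcal D_\theta}=\sum_{j\le2m}\sum\|(\rho Z_1)\cdots(\rho Z_j)u/w_\theta\|_H .
\]
In the inner sum, the $Z$'s run through a fixed finite family of smooth vector fields spanning $TM$. Near $\Sigma$, the weight $w_\theta$ is a multiple of $r^s$ with $s=-a+\beta\theta$. We have $s\in J$ for every component when
\[
-1<\theta<\theta_0:=\min_ia/\beta_i .
\]

\subsection{A uniformly bounded right inverse}

\begin{proposition}\label{inverse}
\begin{enumerate}
\item[\rm(i)] For $-1<\theta<\theta_0$, the map $P:\mathcal D_\theta\to\mathcal Y_\theta$ is an isomorphism. Its inverse is the Green operator of $P$ on $M$.
\item[\rm(ii)] For every sufficiently small fixed $\eta>0$, the map $P-\chi V_\ve:\mathcal D_\eta\to\mathcal Y_\eta$ has a right inverse that is bounded uniformly for small $\tau$.
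\end{enumerate}
\end{proposition}
\begin{proof}
We treat both parts together. Put $V=0$ in (i). In (ii), put $V=V_\ve$ and $\theta=\eta$, with $\eta$ so small that $s=-a+\beta\eta$ is admissible for each component.

\step1{Solve the model equation.}
Given $f\in\mathcal Y_\theta$, expand $\chi f=\sum f_\alpha(r)e_\alpha$. Use Proposition~\ref{nondeg} to solve $h_\alpha-VG_{\ell,E}h_\alpha=f_\alpha$; in case (i), $h_\alpha=f_\alpha$. Set $Rf=\sum(G_{\ell,E}h_\alpha)e_\alpha$. Then $(P_0-V)Rf=\chi f$. By \eqref{young} and the uniformity in $(\ell,E,\ve)$,
\begin{equation}\label{tang}
\|Rf/w_\theta\|_{L^2(dt;H^\nu(\mathcal S))}\le C\|f\|_{\mathcal Y_\theta}.
\end{equation}

We claim that $\|\chi Rf\|_{\mathcal D_\theta}\le C\|f\|_{\mathcal Y_\theta}$. For $\nu=0$, this follows by summing interior $L^2$ estimates over a bounded-overlap covering by balls of radius comparable to $r$. For higher derivatives we commute, as is usual for edge operators \cite{mazzeo}. The operator $r^{2m}(P_0-V)$ is a polynomial of degree $2m$ in $r\partial_r$, vertical fields, and $r$ times fields on $\mathcal S$. Its coefficients have bounded derivatives. This class is preserved by commutation with $r\partial_r$ and with fields on $\mathcal S$ that project to $\Sigma$, and these fields span all directions.

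Apply the estimate for $\nu=0$ to $T_1\cdots T_jRf$, where the $T$'s are such fields. Argue by induction on $j\le\nu$, shrinking the tube slightly at each stage. The commutators are controlled by the preceding stage. The weighted $L^2$ norm of $T_1\cdots T_jRf$ is controlled by \eqref{tang} if no factor is $r\partial_r$, and by the preceding stage otherwise. This proves the claim.

\step2{Patch with the Green operator.}
For small $\sigma$, let $\chi_\sigma$ be a rescaled cutoff, equal to one for $r\le\sigma$ and to zero for $r\ge2\sigma$. Put
\[
u_1=\chi_\sigma Rf,\qquad f_2=(1-\chi_\sigma)f-[P_0,\chi_\sigma]Rf,\qquad u_2=P^{-1}f_2 .
\]
Then
\[
(P-\chi V)(u_1+u_2)=f+(P-P_0)u_1-\chi Vu_2 .
\]
The derivatives of $\chi_\sigma$ in $t$ are bounded independently of $\sigma$. Hence
\[
\|(P-P_0)u_1\|_{\mathcal Y_\theta}\le C\sigma\|f\|_{\mathcal Y_\theta},
\]
and we fix $\sigma$ with $C\sigma\le1/4$.

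The function $f_2$ vanishes for $r<\sigma$, and $\|f_2\|_{H^\nu(M)}\le C\tau^{-\theta}\|f\|_{\mathcal Y_\theta}$. So $u_2\in H^{\nu+2m}(M)$, and $u_2$ is smooth near $\Sigma$ with corresponding bounds. For every $\theta'<\theta_0$, this gives
\[
\|u_2\|_{\mathcal D_{\theta'}}\le C\tau^{\theta'-\theta}\|f\|_{\mathcal Y_\theta}.
\]
Take $\theta<\theta'<\min\{\theta_0,\theta+p-1\}$. By \eqref{Ubar},
\[
\|\chi Vu_2\|_{\mathcal Y_\theta}\le C\|u_2\|_{\mathcal D_{\theta'}}\le\tfrac14\|f\|_{\mathcal Y_\theta}
\]
for small $\tau$. A Neumann series now gives the right inverse in both cases.

\step3{Identify the inverse in {\rm(i)}.}
If $u\in\mathcal D_\theta$, then $u$ and $Pu$ are integrable. Moreover, near each component,
\[
\|[P,\chi_\sigma]u\|_{L^1}=O(\sigma^{s+N-2m})\longrightarrow0\qquad(\sigma\to0).
\]
So the equation for $u$ holds across $\Sigma$ in distributions, and $u$ is the Green potential of $Pu$. In particular, $P$ is injective on $\mathcal D_\theta$.
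\end{proof}

\section{Completion of the gluing proofs}\label{s7}

Fix $\varsigma>0$ such that $2\varsigma$ is smaller than $1$, $p-1$, $\theta_0$ and every $1/\beta_i$. Then $\rho\lesssim\varpi^{2\varsigma}$. Fix $\eta\in(0,\varsigma)$ as in Proposition~\ref{inverse}(ii), and put
\[
\mathcal D=\mathcal D_\eta\cap\mathcal D_{\eta-1},\qquad \mathcal Y=\mathcal Y_\eta\cap\mathcal Y_{\eta-1}.
\]
The second weight will keep the correction smaller than the approximate solution everywhere. This matters because $u^p$ need not be smooth at $u=0$.

\subsection{The approximate solution and its error}
Let $u_\tau=P^{-1}(\chi U_\ve^p)$, and set
\[
V=pu_\tau^{p-1},\qquad \mathcal E=u_\tau^p-\chi U_\ve^p .
\]

\begin{lemma}\label{approx}
The functions $u_\tau/\overline U$ and $\overline U/u_\tau$ are positive and bounded in $\mathcal A$. Moreover,
\begin{equation}\label{err}
\Bigl\|\frac{u_\tau-\chi U_\ve}{\varpi^\varsigma\overline U}\Bigr\|_H\le C,\qquad
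\|\rho^{2m}(V-\chi V_\ve)\|_{\mathcal A}\le C\tau^\varsigma,\qquad
\|\mathcal E\|_{\mathcal Y}\le C\tau^\varsigma .
\end{equation}
\end{lemma}
\begin{proof}
Put $z=u_\tau-\chi U_\ve$. Since $P_0U_\ve=U_\ve^p$, we have $z=P^{-1}f$, where $f=\chi U_\ve^p-P(\chi U_\ve)$ satisfies $\rho^{2m}f\lesssim\rho\overline U$. For $\theta=\varsigma$ and for $\theta=\varsigma-1$,
\[
\rho^{2m}f/w_\theta\lesssim\varpi^{2\varsigma}\xi^{-\varsigma}=\tau^\varsigma\varpi^\varsigma .
\]
By Proposition~\ref{inverse}(i), $z$ is $O(\tau^\varsigma)$ in both spaces $\mathcal D_\theta$. The identity
\[
\frac z{\varpi^\varsigma\overline U}=\tau^{-\varsigma}\Bigl(\frac z{w_\varsigma}+\frac z{w_{\varsigma-1}}\Bigr)
\]
proves the first estimate in \eqref{err}.

Hence $u_\tau/\overline U$ is bounded in $\mathcal A$, and is bounded below on a fixed small tube $\{r\le r_1\}$. Outside this tube, Assumption~G gives
\[
u_\tau\ge c\int_{r\le r_1/2}U_\ve^p\ge c\,\ve^{N-ap}=c\tau\ge c\overline U .
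\]
So every real power of $u_\tau/\overline U$ is bounded in $\mathcal A$.

It follows that $(V-\chi V_\ve)/(\varpi^\varsigma\overline U^{p-1})$ and $\mathcal E/(\varpi^\varsigma\overline U^p)$ are bounded in $\mathcal A$. The second estimate in \eqref{err} holds because $\varpi^\varsigma(1+\xi)^{1-p}\lesssim\tau^\varsigma$. For the third, note that
\[
\rho^{2m}\varpi^\varsigma\overline U^p/w_\theta=\tau^\varsigma\xi^{\varsigma-\theta}(1+\xi)^{-p},
\]
and that $0<\varsigma-\theta<p$ for $\theta=\eta$ and $\theta=\eta-1$.
\end{proof}

\subsection{The contraction argument}
By Proposition~\ref{inverse}(ii) and \eqref{err}, the operator $P-V$ has a uniformly bounded right inverse $\mathcal R:\mathcal Y_\eta\to\mathcal D_\eta$. It is also uniformly bounded from $\mathcal Y$ to $\mathcal D$. Indeed, $\mathcal Y\subset\mathcal Y_\theta$ for $\eta-1\le\theta\le\eta$. By \eqref{Ubar}, multiplication by $V$ maps $\mathcal D_\theta$ to $\mathcal Y_{\theta'}$ whenever $0\le\theta-\theta'\le p-1$. Finitely many applications of Proposition~\ref{inverse}(i) to
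\[
\mathcal Rf=P^{-1}(f+V\mathcal Rf)
\]
therefore lower the weight from $\eta$ to $\eta-1$.

The function $u=u_\tau+\varphi$ solves $Pu=u^p$ if
\begin{equation}\label{fix}
\varphi=\mathcal R\bigl(\mathcal E+\mathcal Q(\varphi)\bigr),\qquad
\mathcal Q(\varphi)=(u_\tau+\varphi)^p-u_\tau^p-V\varphi .
\end{equation}
Since $\varphi/\overline U=\xi^\eta(\varphi/w_\eta+\varphi/w_{\eta-1})$ and $\xi\lesssim1/\tau$,
\begin{equation}\label{rel}
\|\varphi/u_\tau\|_{\mathcal A}\le C\tau^{-\eta}\|\varphi\|_{\mathcal D},\qquad
|\varphi/u_\tau|\le C\xi^\eta\|\varphi\|_{\mathcal D}.
\end{equation}
We can write
\[
\mathcal Q(\varphi_1)-\mathcal Q(\varphi_2)=u_\tau^{p-1}(\varphi_1-\varphi_2)\,F(\varphi_1/u_\tau,\varphi_2/u_\tau),
\]
where $F$ is a convergent power series with $F(0,0)=0$. On the ball $\|\varphi\|_{\mathcal D}\le B\tau^\varsigma$, its arguments are $O(B\tau^{\varsigma-\eta})$ in the algebra $\mathcal A$. So, for small $\tau$, the map $\mathcal Q:\mathcal D\to\mathcal Y$ has Lipschitz constant at most $CB\tau^{\varsigma-\eta}$ on this ball. Choose $B$ large in terms of the constants in \eqref{err} and the norm of $\mathcal R$. Then \eqref{fix} defines a contraction of the ball for all small $\tau$, and has a solution $\varphi$.

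\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By \eqref{rel}, $u=u_\tau(1+O(\tau^{\varsigma-\eta}))$. Thus $u$ is positive and comparable to $\overline U$. This gives (iii), and also $u\in L^p(M)$, because $ap=a+2m<N_i$. Elliptic regularity shows that $u$ is smooth off $\Sigma$. Assertion (i) follows from Step 3 of Proposition~\ref{inverse}. Finally, \eqref{err} and \eqref{rel} give $u/U_\ve\to1$ as $r\to0$. Hence $r^au$ tends to the constant $c_p$ of the corresponding codimension, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Take $P=P_g$ and $p=(n+2m)/(n-2m)$, so that $a=(n-2m)/2$. If $\dim\Sigma_i=k$, then $\kappa=k/2$ and $\beta=(n-2m)/2-k$. Both are positive, so Theorem~\ref{thm2} applies. By conformal covariance, $u^{4/(n-2m)}g$ has $Q$-curvature $2/(n-2m)$. Near $\Sigma$ this metric is comparable to $r^{-2}g$, so it is complete. By (iii), a sequence $\tau\to0$ gives infinitely many such metrics.
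\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For an Einstein metric of scalar curvature $R_g$, Gover \cite{gover} proved that
\[
P_g=\prod_{j=1}^m\Bigl(-\Delta_g+\frac{(n+2j-2)(n-2j)}{4n(n-1)}R_g\Bigr).
\]
If $R_g>0$ and $n>2m$, each factor is invertible. It has a positive Green function on each connected component of $M$, and we may work on one component at a time. So the product satisfies Assumption~G, and Theorem~\ref{thm3} applies.
\end{proof}

\end{document}
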